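# Berkovich spaces over Z: the local theory by interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Poineau's theorem that the local rings of affine Berkovich spaces over $\mathbf Z$ are noetherian, regular and excellent, and that the structure sheaf is coherent. It rests on a bound for Newton's interpolation formula that does not depend on the valued field. This bound gives Weierstrass division at every rigid point over every Banach ring, with no hypothesis on the residue field. The method also applies to Poineau's other base rings, such as valued fields, discrete valuation rings and rings of integers of number fields.

## Introduction

In complex geometry, the theorems of Rückert and Oka both come from Weierstrass division. Berkovich's analytic spaces [Ber] make sense over any Banach ring, and over $\mathbf Z$ they combine archimedean and $p$-adic fibres. After treating the line in [P10], J. Poineau established their local theory in [P13]. He proved a division theorem at the rigid points of the fibres. From it he deduced that the local rings of affine space over $\mathbf Z$ are noetherian, regular and excellent, and that the structure sheaf is coherent.

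The difficulty is that analytic functions are defined through uniform norms, whereas division is usually carried out with norms on coefficients. In [P13, §§2–6] a rigid point is sent to a rational one by a finite morphism, and residue norms are compared with spectral norms. This requires henselianity of the local rings and of their residue fields, followed by separate arguments with resultants and with Shilov boundaries. It leaves an extra hypothesis at trivially valued points of positive characteristic. The monograph [LP] keeps such a hypothesis and refines the theorem, again by comparing norms on quotients. Over $\mathbf C$, a different approach is given in [CS].

The present proof uses two observations. First, dividing by $T-\alpha$ multiplies a uniform norm by at most $2/\rho$ as soon as the domain contains the disc of radius $\rho$ about $\alpha$. Iterating bounds division by a monic polynomial, uniformly in the field and whether or not the roots are distinct. The division theorem follows directly, with no finite morphism, no Hensel lemma and no discussion of separability. Second, every germ is the product of a function on the base and a germ with nonzero Taylor series. This holds at all points, whatever their type, and it is what the classical inductions need.

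We obtain division over any Banach ring (Theorem 3.1). We obtain noetherianity, strong regularity and coherence for all the base rings for which [P13] proves them, without the extra hypothesis (Corollary 5.7 and Theorem 7.1). Two points of comparison should be stated plainly. The version of noetherianity with hypotheses at a single point of the base needs a vanishing property that is implicit in [P13]; we show that it is necessary, and automatic for base rings. For excellence in mixed characteristic we add a lifting condition (Theorem 6.2). It holds for $\mathbf Z$ and all the other examples of [P13], and Remark 6.4 shows that the theorem is false without it. We do not revisit the complement of [P13] on noetherian sheaves in Kashiwara's sense.

Several ingredients are borrowed. Dividing by linear factors one at a time is an old device, and division with uniform bounds over $\mathbf C$ goes back to Cartan [Car]. Perturbing the divisor is standard [GR] and is also done in [P13]. Series in powers of a polynomial are Jacobi's (see [Wal]). Their use on connected lemniscates to transport properties of the base is Poineau's idea, as is the induction for excellence. The other two inductions are those of Rückert and Oka [GuRo]. No result of [P13] is used in the proofs.

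Section 1 fixes notation. Sections 2 and 3 prove the Weierstrass theorems, and Section 4 constructs series expansions. The last three sections treat noetherianity and regularity, excellence, and coherence.

## 1. Background

Let $\mathcal A$ be a Banach ring. The space $\mathbf A^n=\mathbf A^{n,\mathrm{an}}_{\mathcal A}$ consists of the multiplicative seminorms on $\mathcal A[T_1,\dots,T_n]$ that are bounded on $\mathcal A$. The completed residue field of a point $x$ is $\mathcal H(x)$. A closed subset on which the coordinates are bounded is compact.

For a compact set $V$, let $\mathcal K(V)$ be the localization of $\mathcal A[T_1,\dots,T_n]$ at the polynomials with no zero on $V$. Let $\mathcal B(V)$ be its separated completion for the uniform norm $\|\cdot\|_V$. In both rings, an element with no zero on $V$ is a unit. The local ring at $x$ is
$$\mathcal O_x=\varinjlim\mathcal B(V),$$
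where $V$ runs over the compact neighbourhoods of $x$. Its maximal ideal $\mathfrak m_x$ consists of the germs with $f(x)=0$, and its residue field $\kappa(x)$ is dense in $\mathcal H(x)$. An *analytic space over* $\mathcal A$ is locally defined by an ideal sheaf of finite type on an open subset of some $\mathbf A^n$.

A compact set $V$ is *spectrally convex* if every point of the spectrum of $\mathcal B(V)$ is evaluation at a point of $V$. The two structure sheaves then agree on the interior of $V$, since both consist of local uniform limits of rational functions. Every point has a basis of spectrally convex neighbourhoods [P10, §1.2].

We use the following classical facts; see [Ber, Chapters 1–4]. Here $k$ is a complete valued field, possibly archimedean or trivially valued, and $K$ is its completed algebraic closure.

- **(F1)** An element of a Banach ring with no zero on the spectrum is a unit.
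- **(F2)** A point $x\in\mathbf A^1_k$ is *rigid* if it is the zero of a monic irreducible polynomial $\mu_x\in k[T]$. Its local ring is then a discrete valuation ring with uniformizer $\mu_x$. At any other point the local ring is a field.
- **(F3)** The line $\mathbf A^1_k$ is the Galois quotient of $\mathbf A^1_K$. A nonconstant polynomial defines an open, proper and surjective map from the line to itself. Closed discs and annuli are connected, and so is an ultrametric closed disc minus finitely many open subdiscs.

By (F2), the set where an analytic function on the line has zero germ is open and closed. We call this the *identity principle*. We also use the four types of points of the ultrametric line, and the maximum principle and Cauchy's inequalities for rational functions.

*From now on we fix $\mathcal A$ and put $B=\mathbf A^0$. For $n\ge1$ we write $X=\mathbf A^n$, $Y=\mathbf A^{n-1}$ and $T=T_n$. A point $x\in X$ has images $y\in Y$ and $b\in B$. The fibre $X_y$ is the line over $\mathcal H(y)$.*

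For a polynomial $P$ over a valued field, $\|P\|$ is the sum of the absolute values of its coefficients. For $U\subset Y$ compact and $P\in\mathcal B(U)[T]$, put $\|P\|_U=\max_{c\in U}\|P(c)\|$. If $P$ is monic and nonconstant, define the lemniscates
$$L_U(P;r,s)=\{z\in X\text{ above }U:\ r\le|P(z)|\le s\},\qquad D_U(P;s)=L_U(P;0,s).$$
On these sets $|T|\le\|P\|_U+s$, so they are compact. They project onto $U$.

Write $r'\prec r$ if $r'<r$ or $r'=0$. Suppose that $P$ is defined near $U$. By compactness, every neighbourhood of $L_U(P;r,s)$ contains some $L_{U'}(P;r',s')$ with $U'$ a neighbourhood of $U$, $r'\prec r$ and $s'>s$.

## 2. Global Weierstrass theorem

Everything below rests on the following estimate.

**Lemma 2.1.** *Given $d\ge1$, $M\ge1$ and $\delta>0$, there is a constant $C=C(d,M,\delta)$ with the following property. Let $k$ be a complete valued field, let $W\in k[T]$ be monic of degree $d$ with $\|W\|\le M$, and let $E=\{|W|\le\delta\}\subset\mathbf A^1_k$. Let $f\in k(T)$ have no pole on $E$. Write $f=qW+R$, where $q$ has no pole on $E$ and $R$ is a polynomial of degree $<d$. Then*
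$$\|q\|_E\le C\|f\|_E\qquad\text{and}\qquad\|R\|\le C\|f\|_E.$$

*Proof.* The decomposition exists and is unique, $R$ being the class of $f$ in $k[T]/(W)$. Passing to $K$ changes none of the norms. So we may assume that $W=\prod_{j=1}^d(T-\alpha_j)$, where $|\alpha_j|\le M$. Put
$$\rho=\min\bigl(1,\ \delta(1+2M)^{1-d}\bigr).$$
Then $E$ contains each disc $\{|T-\alpha_j|\le\rho\}$. Define rational functions without poles on $E$ by
$$f_0=f,\qquad f_j=\frac{f_{j-1}-f_{j-1}(\alpha_j)}{T-\alpha_j}.$$
At the points of $E$ where $|T-\alpha_j|\ge\rho$, we have $|f_j|\le(2/\rho)\|f_{j-1}\|_E$. The maximum principle extends this bound to the disc $\{|T-\alpha_j|\le\rho\}$. Hence $\|f_j\|_E\le(2/\rho)^j\|f\|_E$. Newton's formula
$$f=f_dW+\sum_{j=0}^{d-1}f_j(\alpha_{j+1})\,(T-\alpha_1)\cdots(T-\alpha_j)$$
shows that $C=(2(1+M)/\rho)^d$ works. ∎

**Theorem 2.2.** *Let $U\subset Y$ be compact, and let $W\in\mathcal K(U)[T]$ be monic of degree $d\ge1$ with $\|W\|_U\le M$. Put $V=D_U(W;\delta)$ and $C=C(d,M,\delta)$. If $G\in\mathcal B(V)$ satisfies $\|G-W\|_V<1/C$, then*
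$$\Phi_G:\ \mathcal B(V)\oplus\mathcal B(U)[T]_{<d}\longrightarrow\mathcal B(V),\qquad(q,R)\longmapsto qG+R$$
*is bijective.*

*Proof.* Let $g/h\in\mathcal K(V)$. For each $c\in U$ the zeros of $W(c)$ lie in $V$, so $h$ does not vanish at them. The determinant of multiplication by $h$ on $\mathcal K(U)[T]/(W)$ therefore has no zero on $U$, and $h$ is a unit of this algebra. Thus $g=q_0W+hR$ in $\mathcal K(U)[T]$ with $\deg R<d$, that is, $g/h=(q_0/h)W+R$.

So $\Phi_W$ maps $\mathcal K(V)\oplus\mathcal K(U)[T]_{<d}$ onto $\mathcal K(V)$. It is bounded, and Lemma 2.1, applied in every fibre, gives
$$\max(\|q\|_V,\|R\|_U)\le C\,\|qW+R\|_V.$$
After completion, $\Phi_W$ is therefore bijective and $\|\Phi_W^{-1}\|\le C$. Finally, $\Phi_G\Phi_W^{-1}$ differs from the identity by an operator of norm at most $C\|G-W\|_V<1$, so it is invertible. ∎

## 3. Local Weierstrass theorem

The next statement is [P13, Théorème 7.3] without its hypothesis on the point of the base.

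**Theorem 3.1 (Weierstrass division).** *Let $x$ be a rigid point of $X_y$. Let $G\in\mathcal O_x$ have nonzero image in $\mathcal O_{X_y,x}$, of valuation $m$, and put $d=m\deg\mu_x$. Then every $F\in\mathcal O_x$ can be written uniquely as $F=qG+R$ with $q\in\mathcal O_x$ and $R\in\mathcal O_y[T]_{<d}$.*

*Proof.* If $m=0$, then $G$ is a unit. Assume $m\ge1$ and put $W_0=\mu_x^m$. In the fibre, $G=HW_0$ with $H$ a unit at $x$.

The compact sets $E=D_y(W_0;2\delta)$ decrease to $\{x\}$ as $\delta\to0$. Take $\delta$ so small that $G$ comes from $\mathcal B(V_0)$ for a compact neighbourhood $V_0$ of $E$ in $X$, and that $H^{-1}$ is a uniform limit of rational functions on $E$, with $H^{-1}G=W_0$ there. Put $M=\|W_0\|+1$ and $C=C(d,M,\delta)$.

The image of $\mathcal K(\{y\})$ is dense in $\mathcal H(y)$. We can therefore approximate $H^{-1}$ by a unit $u\in\mathcal K(E)$, and $W_0$ by a monic $W\in\mathcal K(\{y\})[T]$ of degree $d$, so closely that
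$$\|W(y)\|<M,\qquad|W(x)|<\delta,\qquad D_y(W;\delta)\subset E,\qquad\|uG-W\|_E<1/C.$$

Let $U$ be a sufficiently small compact neighbourhood of $y$. By compactness, $V=D_U(W;\delta)$ is a neighbourhood of $x$ contained in $V_0$, the function $u$ is a unit on $V$, and we have $\|W\|_U\le M$ and $\|uG-W\|_V<1/C$. By Theorem 2.2, division by $uG$, and hence by $G$, exists and is unique in $\mathcal B(V)$.

Taking $\delta$ small and then $U$ small makes both $U$ and $V$ arbitrarily small. Existence and uniqueness for germs follow. ∎

**Corollary 3.2 (Weierstrass preparation).** *Let $x\in X$, and let $G\in\mathfrak m_x$ have nonzero image in $\mathcal O_{X_y,x}$. Then $x$ is rigid and $G$ is not a zero divisor. Moreover $G=u\Omega$, where $u$ is a unit, $\Omega\in\mathcal O_y[T]$ is monic, $\Omega(y)$ is a power of $\mu_x$, and*
$$\mathcal O_y[T]/(\Omega)\xrightarrow{\ \sim\ }\mathcal O_x/(G).$$

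*Proof.* The point is rigid by (F2). Uniqueness of division shows that $G$ is not a zero divisor. Write $T^d=qG+R$ and put $\Omega=T^d-R=qG$. The polynomial $\Omega(y)$ is monic of degree $d$ and divisible by $\mu_x^m$, so it equals $\mu_x^m$. Comparing valuations gives $q(x)\ne0$. Both quotients are free over $\mathcal O_y$ with basis $1,\dots,T^{d-1}$. ∎

As in [P13], call $x$ *thick* over $y$ if $T(x)$ is algebraic over $\kappa(y)$. This holds in the situation of Corollary 3.2, since $\Omega(x)=0$. For a thick point, let $P_x\in\mathcal O_y[T]$ be a monic lift of the minimal polynomial of $T(x)$ over $\kappa(y)$.

**Corollary 3.3.** *If $x$ is thick, it is the only zero of $P_x$ in $X_y$, and $\mathcal O_x/(P_x)=\mathcal O_y[T]/(P_x)$.*

*Proof.* Apply Corollary 3.2 to $G=P_x$. The isomorphism shows that $\Omega$ divides $P_x$ in $\mathcal O_y[T]$. Since $\Omega(x)=0$, minimality forces $\Omega=P_x$. ∎

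## 4. Series expansions

### Expansions on lemniscates

Let $P\in\mathcal O_y[T]$ be monic and nonconstant. We say that $(P,r,s)$ is *adapted* to $x$ if $r\prec|P(x)|<s$ and $L_y(P;r,s)$ is connected. The following lemma is known, and we include a proof for completeness.

**Lemma 4.1.**

*(i) If $L_y(P;r,s)$ is connected and $r'\le r\le s\le s'$, then $L_y(P;r',s')$ is connected.*

*(ii) The sets $L_U(P;r,s)$, with $(P,r,s)$ adapted to $x$ and $U$ a compact neighbourhood of $y$, form a basis of neighbourhoods of $x$.*

*Proof.* (i) By (F3), $P$ maps any nonempty open and closed subset of $L_y(P;r',s')$ onto the whole annulus or disc $\{r'\le|T|\le s'\}$. Such a subset therefore meets $L_y(P;r,s)$, and so contains it. Two such subsets cannot be disjoint.

(ii) Put $k=\mathcal H(y)$ and let $N$ be an open neighbourhood of $x$ in $X_y$. By (i) and compactness, it suffices to find a connected set $L_y(P;r,s)\subset N$ containing $x$.

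If $k$ is archimedean, take $r=0$, $s$ small, and $P(y)$ close to $\mu_x$. Then $P(y)$ is irreducible, so $L_y(P;0,0)$ is a point and (i) applies.

If $k$ is ultrametric, we shall take $s>0$ and $r\in\{0,s\}$. A small perturbation of $P$ does not change such a lemniscate, so we may look for $P$ in $k[T]$. Lift $x$ to $\tilde x\in\mathbf A^1_K$ and let $\tilde N$ be the preimage of $N$. We choose a closed disc $D$ of radius $t>0$ and elements $\alpha_1,\dots,\alpha_m\in D$ algebraic over $k$, with $m\ge1$, as follows.

- If $\tilde x$ has type 1 or 4, we require $\tilde x\in D\subset\tilde N$.
- If $\tilde x$ has type 2 or 3, we take the disc $D$ with maximal point $\tilde x$. We require that $D$ minus the open discs of radius $t$ about the $\alpha_j$ lie in $\tilde N$.

Let $P$ be the product of the minimal polynomials of the $\alpha_j$. For $z\in\mathbf A^1_K$, let $\Delta(z)$ be the least value of $|(T-\beta)(z)|$ over the roots $\beta$ of $P$. If it is attained at $\beta$, then
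$$|P(z)|=\prod_\gamma\max(\Delta(z),|\beta-\gamma|),$$
where $\gamma$ runs over the roots with multiplicity. The closed discs of radius $t$ about the roots are all conjugate to $D$, so $s=\prod_\gamma\max(t,|\beta-\gamma|)$ does not depend on $\beta$. Thus $|P(z)|-s$ has the sign of $\Delta(z)-t$.

It follows that $L_y(P;0,s)$ is the image of $D$, which settles the first case. Likewise $L_y(P;s,s)$ is the image of $D$ minus the open discs of radius $t$ about the roots, which settles the second. ∎

In particular the projection $\mathbf A^n\to B$ is open, so $\mathcal O_b\to\mathcal O_x$ is injective.

Now fix a compact set $U\subset Y$, a monic $P\in\mathcal B(U)[T]$ of degree $d\ge1$, and $0\le r<s$. Put $L=L_U(P;r,s)$ and $w_i=\max(r^i,s^i)$. A *$P$-series on $L$* is a series
$$\sum_i a_iP^i,\qquad a_i\in\mathcal B(U)[T]_{<d},\qquad\sum_i\|a_i\|_U\,w_i<\infty,$$
indexed by $\mathbf N$ if $r=0$ and by $\mathbf Z$ otherwise. We call the last sum its *weight*. Such a series converges in $\mathcal B(L)$, and the norm of its sum is at most $(\|P\|_U+s)^d$ times its weight.

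**Lemma 4.2.** *Let $r<t<s$. There is a constant $C$ such that every $P$-series on $L$, with sum $f$, satisfies*
$$\|a_i(c)\|\,t^i\le C\,\|f\|_{L_c(P;r,s)}\qquad\text{for all }i\text{ and all }c\in U.$$

*Proof.* By truncation we may assume that the series is finite. Let $\sigma$ have absolute value $t$ in a complete extension of $\mathcal H(c)$, and put $\delta=\min(t-r,s-t)$. Over this extension, $\{|P-\sigma|\le\delta\}$ is contained in $\{r\le|P|\le s\}$. The remainder of $f$ modulo $P-\sigma$ is $\sum a_i(c)\sigma^i$, so Lemma 2.1 gives
$$\Bigl\|\sum_i a_i(c)\sigma^i\Bigr\|\le C(d,\|P\|_U+t,\delta)\,\|f\|_{L_c(P;r,s)}.$$
Each of the $d$ coefficients on the left is a Laurent polynomial in $\sigma$. Apply Cauchy's inequalities to it on the circle $|\sigma|=t$. ∎

**Proposition 4.3.** *Assume that $U$ is spectrally convex.*

*(i) The set $L$ is spectrally convex, and the finite $P$-series are dense in $\mathcal B(L)$.*

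*(ii) For every compact neighbourhood $V$ of $L$ there is a constant $C$ such that each $f\in\mathcal B(V)$ is, on $L$, the sum of a $P$-series of weight at most $C\|f\|_V$.*

*Proof.* (i) By Euclidean division, the finite series form the ring $\mathcal B(U)[T]$ if $r=0$ and the ring $\mathcal B(U)[T,P^{-1}]$ otherwise. Let $\mathcal C$ be its closure in $\mathcal B(L)$. A point of the spectrum of $\mathcal C$ induces a point of $X$ that lies above $U$ and satisfies $r\le|P|\le s$, hence a point of $L$. By (F1), every polynomial with no zero on $L$ is a unit of $\mathcal C$. Thus $\mathcal C=\mathcal B(L)$, and both claims follow.

(ii) Choose $r'\prec r$ and $s'>s$ with $L'=L_U(P;r',s')\subset V$. Apply Lemma 4.2 on $L'$, with some $t\in(s,s')$ for the indices $i\ge0$ and, if $r'>0$, some $t\in(r',r)$ for the indices $i<0$. Summing geometric series shows that a finite series $f$ on $L'$ has weight at most $C\|f\|_{L'}$ on $L$. By (i), the map $f\mapsto(a_i)$ extends continuously to $\mathcal B(L')$. ∎

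### Taylor expansions

Let $V\subset\mathbf A^n$ be compact. For $f\in\mathcal K(V)$, define the divided derivatives by
$$f(T_1+Z_1,\dots,T_n+Z_n)=\sum_{\nu\in\mathbf N^n}\partial^\nu f\cdot Z^\nu.$$
Let $V'$ be a compact subset of the interior of $V$. By compactness, there is $\rho>0$ such that the addition map $\mathbf A^{2n}\to\mathbf A^n$ sends the closed polydisc of radius $\rho$ over $V'$ into $V$. Cauchy's inequalities over each $\mathcal H(z)$, for $z\in V'$, give
$$\|\partial^\nu f\|_{V'}\le\rho^{-|\nu|}\|f\|_V.$$
So $\partial^\nu$ extends to a bounded map $\mathcal B(V)\to\mathcal B(V')$, and Leibniz's rule persists. At every point $x$ we obtain a ring homomorphism
$$\tau_x:\mathcal O_x\to\mathcal H(x)[[Z_1,\dots,Z_n]],\qquad f\mapsto\sum_\nu\partial^\nu f(x)\,Z^\nu.$$
For $n=0$ it is evaluation.

On the line over a field this homomorphism is injective, by (F2) and because it does not kill $\mu_x$. Applying this to the fibre $X_y$ gives
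$$g\text{ has nonzero image in }\mathcal O_{X_y,x}\iff\tau_x(g)(0,\dots,0,Z_n)\ne0.\tag{1}$$

**Lemma 4.4.** *Let $n\ge1$ and $\tau_x(g)\ne0$. In suitable coordinates $T_1-T_n^{e_1},\dots,T_{n-1}-T_n^{e_{n-1}},T_n$, the germ $g$ has nonzero image in $\mathcal O_{X_y,x}$.*

*Proof.* Put $\alpha=T_n(x)$ and $\varphi_e=(\alpha+Z_n)^e-\alpha^e$ for $e\ge1$. In the new coordinates, the series in (1) is $\tau_x(g)(\varphi_{e_1},\dots,\varphi_{e_{n-1}},Z_n)$. The elements $Z_1-\varphi_e$ are pairwise non-associated primes of the factorial ring $\mathcal H(x)[[Z_1,\dots,Z_n]]$. One of them does not divide $\tau_x(g)$, and this determines $e_1$. Substitute $Z_1=\varphi_{e_1}$ and repeat with $Z_2,\dots,Z_{n-1}$. ∎

## 5. First properties of the local rings

We begin with the hypotheses on the base, which come from [P13, §8].

**Definition 5.1.** A basis $\mathcal U$ of compact spectrally convex neighbourhoods of $x$ is *fine* if it contains a basis of neighbourhoods of each of its members.

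Elements $h_1,\dots,h_m\in\mathfrak m_x$ *strongly generate* $\mathfrak m_x$ if they are defined on the members of a fine basis $\mathcal U$ with the following property. For each $U\in\mathcal U$ and each compact neighbourhood $V$ of $U$, there is a constant $C$ such that every $f\in\mathcal B(V)$ with $f(x)=0$ can be written
$$f=\sum_l a_lh_l\ \text{ in }\mathcal B(U),\qquad\|a_l\|_U\le C\|f\|_V.$$

The ring $\mathcal O_x$ is *strongly regular* if it is noetherian and $\mathfrak m_x$ is strongly generated by $\dim\mathcal O_x$ elements. We call $\mathcal A$ a *base ring* if $\mathcal O_b$ is strongly regular of dimension at most $1$ for every $b\in B$.

If one finite family strongly generates $\mathfrak m_x$, so does every finite generating family: express the old generators in terms of the new ones on a small neighbourhood.

The base rings of [P13] must satisfy a further condition on analytic boundaries, which we omit. The standard examples are complete valued fields, fields with a hybrid norm, complete discrete valuation rings, and rings of integers of number fields. For $\mathbf Z$ one uses small connected compact neighbourhoods $U$. The rings $\mathcal B(U)$ are then $\mathbf Z[1/N]$, $\mathbf R$, $\mathbf Q_p$ or $\mathbf Z_p$ [P10, §3.1], and they inject into $\mathcal O_b$. Evaluation at $b$ is injective except at the end of a $p$-adic branch, where $\mathcal B(U)=\mathbf Z_p$ has a multiplicative norm.

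**Definition 5.2.** A point $b\in B$ is *basic* if $\mathcal O_b$ is strongly regular of dimension at most $1$ and the following uniform vanishing property holds.

**(UV)** For every compact neighbourhood $V$ of $b$, countably many elements of $\mathcal B(V)$ with zero germ at $b$ vanish on a common neighbourhood of $b$.

When $\mathcal O_b$ is a discrete valuation ring, $\pi$ denotes a uniformizer. Property (UV) is obvious in the standard examples, so the next lemma is needed only for abstract base rings.

**Lemma 5.3.** *If $\mathcal A$ is a base ring, every point of $B$ is basic.*

*Proof.* If $\mathcal O_b$ is a field, (UV) follows from strong generation by the empty family. Otherwise, shrink $V$ so that $\|\pi\|_V<1$, and let $I$ be the kernel of $\mathcal B(V)\to\mathcal O_b$. Choose $U,U'\in\mathcal U$ such that $U'$ is a neighbourhood of $U$ and $V$ is a neighbourhood of $U'$.

By fineness, we can insert arbitrarily long chains of such neighbourhoods between $U'$ and $V$. So each $f\in I$ lies in $\pi^m\mathcal B(U')$ for all $m$. By Krull's intersection theorem, $f$ has zero germ at every zero of $\pi$ in $U$. Hence $f$ vanishes on $U\cap\{|\pi|\le\varepsilon\}$ for some $\varepsilon>0$.

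Suppose that no single $\varepsilon$ works for all $f\in I$. Then we can choose inductively $f_j\in I$ and $c_j\in U$ with
$$f_j(c_j)\ne0,\qquad0<|\pi(c_j)|\le1/j,\qquad f_i(c_j)=0\ \text{ for }i<j.$$
If the integers $m_j$ increase fast enough, $f=\sum\pi^{m_j}f_j$ converges in $\mathcal B(V)$, and at $c_j$ the $j$-th term dominates the sum of the later ones. So $f(c_j)\ne0$ for all $j$. But the germ of $f$ at $b$ equals that of any tail of the series, so it is divisible by every power of $\pi$. Thus $f\in I$, which contradicts the previous paragraph. ∎

The key step is to extract a common factor coming from the base, as one extracts the content of a polynomial. It is stated for families so that the induction can pass to the coefficients of a series.

**Proposition 5.4.** *Let $x\in\mathbf A^n$ lie above a basic point $b$. Let $V$ be a compact neighbourhood of $x$ and $(f_j)$ a countable family in $\mathcal B(V)$. There are $\lambda\in\mathcal O_b$, a compact neighbourhood $V'\subset V$ of $x$, a constant $C$ and elements $g_j\in\mathcal B(V')$ such that*
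$$f_j=\lambda g_j\ \text{ on }V',\qquad\|g_j\|_{V'}\le C\|f_j\|_V,$$
*and either $\lambda=0$ or $\tau_x(g_j)\ne0$ for some $j$.*

*Proof.* Let $n=0$. If all the germs are zero, use (UV) and take $\lambda=0$ and $g_j=0$. Otherwise, if $\mathcal O_b$ is a field, take $\lambda=1$. In the remaining case, let $v$ be the least valuation of the germs, take $\lambda=\pi^v$, and apply strong generation $v$ times.

Let $n\ge1$. By Lemma 4.1, choose $(P,r,s)$ adapted to $x$, radii $r'\prec r$ and $s'>s$, and a spectrally convex neighbourhood $U$ of $y$, such that $V$ is a neighbourhood of $L_U(P;r',s')$. On this lemniscate, Proposition 4.3 gives expansions $f_j=\sum_ia_{ji}P^i$.

Apply the induction hypothesis at $y$ to the family of all the coefficients of all the $a_{ji}$. We obtain $\lambda$, a neighbourhood $U'$, and factorizations $a_{ji}=\lambda a'_{ji}$ with $\|a'_{ji}\|_{U'}\le C'\|a_{ji}\|_U$. Put
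$$V'=L_{U'}(P;r',s'),\qquad g_j=\sum_ia'_{ji}P^i.$$
The factorization and the bound follow.

Suppose that $\lambda\ne0$. Then $\partial^\nu a'_{ji}(y)\ne0$ for some $j$, $i$ and $\nu\in\mathbf N^{n-1}$, where $\partial^\nu$ acts on the coefficients. Choose such a triple with $|\nu|$ minimal, and differentiate $g_j$ term by term. By minimality, the terms of Leibniz's rule in which $P^i$ is differentiated vanish on $X_y$. Hence
$$\partial^{(\nu,0)}g_j=\sum_i\partial^\nu a'_{ji}(y)\,P^i\qquad\text{on }L_y(P;r,s).$$
This $P$-series has a nonzero coefficient, so its sum is not identically zero, by Lemma 4.2. Since $L_y(P;r,s)$ is connected, the identity principle shows that its germ in $\mathcal O_{X_y,x}$ is nonzero. By (1), $\partial^{(\nu,l)}g_j(x)\ne0$ for some $l$. ∎

**Theorem 5.5.** *Let $x\in\mathbf A^n$ lie above a basic point $b$. Then $\mathcal O_x$ and $\overline{\mathcal O}_x=\mathcal O_x/\mathfrak m_b\mathcal O_x$ are noetherian and regular.*

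*Proof.* By Proposition 5.4, every nonzero germ has the form
$$\lambda g,\qquad0\ne\lambda\in\mathcal O_b,\quad\tau_x(g)\ne0.\tag{2}$$
Since $\tau_x(\lambda g)=\lambda(b)\tau_x(g)$, it follows that
$$\ker\tau_x=\mathfrak m_b\mathcal O_x.\tag{3}$$
In particular $\overline{\mathcal O}_x$ is a domain.

We argue by induction on $n$, the case $n=0$ being the hypothesis. Let $n\ge1$. By Lemma 4.4 and Corollary 3.2, a germ $g$ with $\tau_x(g)\ne0$ is not a zero divisor, and in suitable coordinates $\mathcal O_x/(g)$ is finite over $\mathcal O_y$. Both claims are trivial if $g$ is a unit. As $\mathcal O_b$ injects into $\mathcal O_x$, (2) shows that $\mathcal O_x$ is a domain.

Let $I$ be a nonzero ideal. Among its elements of the form (2), choose one with $\lambda$ of least valuation (any one, if $\mathcal O_b$ is a field). Then $I=\lambda J$, where $J=(I:\lambda)$ contains $g$. By induction $\mathcal O_x/(g)$ is noetherian, so $J$ and $I$ are finitely generated.

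If $\mathfrak m_x=\ker\tau_x$, then $\overline{\mathcal O}_x$ is a field. Otherwise, apply Lemma 4.4 and Corollary 3.2 to an element of $\mathfrak m_x$ outside this kernel. In the new coordinates $x$ is thick over $y$, and Corollary 3.3 gives
$$\overline{\mathcal O}_x/(P_x)=\overline{\mathcal O}_y[T]/(P_x).$$
This local ring is finite and free over the regular ring $\overline{\mathcal O}_y$, and its maximal ideal is generated by $\mathfrak m_y$. It is therefore regular. Since $P_x$ is nonzero in the domain $\overline{\mathcal O}_x$, that ring is regular too.

Finally, either $\mathcal O_x=\overline{\mathcal O}_x$, or $\overline{\mathcal O}_x=\mathcal O_x/(\pi)$ with $\pi$ not a zero divisor. So $\mathcal O_x$ is regular. ∎

By Corollary 3.3, we also have $\dim\mathcal O_x=\dim\mathcal O_y+1$ when $x$ is thick over $y$.

Strong regularity above the base played no part in this proof. It is one of the conclusions of [P13], so we recover it.

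**Proposition 5.6.** *If $x\in\mathbf A^n$ lies above a basic point, then $\mathcal O_x$ is strongly regular.*

*Proof.* Since $\mathcal O_x$ is regular, it suffices to find some finite strongly generating family. By induction, let $h_1,\dots,h_m$ strongly generate $\mathfrak m_y$, with fine basis $\mathcal U$.

Consider the sets $L=L_U(P;r,s)$ with $U\in\mathcal U$, $(P,r,s)$ adapted to $x$, and $P$ defined on a compact neighbourhood of $U$. If $x$ is thick, keep only those with $P=P_x$ and $r=0$. By Lemma 4.1, Corollary 3.3 and Proposition 4.3(i), these sets form a fine basis at $x$.

Let $V$ be a compact neighbourhood of such an $L$. It is also a neighbourhood of $L_{U'}(P;r,s)$ for some neighbourhood $U'\in\mathcal U$ of $U$. Let $f\in\mathcal B(V)$ vanish at $x$, and expand $f=\sum a_iP^i$ over $U'$.

Suppose that $x$ is not thick. Then $f$ is zero in $\mathcal O_{X_y,x}$ by Corollary 3.2, hence zero on $L_y(P;r,s)$. By Lemma 4.2, all the $a_i(y)$ vanish. Write their coefficients on $U$ as combinations of the $h_l$, with bounds, and sum over $i$. This shows that $h_1,\dots,h_m$ strongly generate $\mathfrak m_x$.

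Suppose that $x$ is thick. Then $a_0(x)=0$, so $a_0(y)=0$ because $\deg a_0<\deg P_x$. Treat $a_0$ as above and use $f=a_0+P_x\sum_{i\ge1}a_iP_x^{i-1}$. This shows that $h_1,\dots,h_m,P_x$ strongly generate $\mathfrak m_x$. ∎

**Corollary 5.7.** *Let $\mathcal A$ be a base ring. The local rings of $\mathbf A^n$ are noetherian and strongly regular. Those of any analytic space over $\mathcal A$, being quotients of them, are noetherian and universally catenary.*

**Remark 5.8.** The one-point statement [P13, Théorème 8.18] does not mention (UV). Its proof uses it when concluding that a series is zero because its coefficients have zero germs. We do not know how to deduce (UV) from strong regularity at $b$ alone. However, the conclusion of that theorem implies (UV), so nothing is lost by assuming it.

Indeed, let the $f_j\in\mathcal B(V)$ have zero germs, with $\|\pi\|_V<1$. For large $m_j$, the series $\sum\pi^{m_j}f_jT^j$ defines a germ at the origin above $b$ that is divisible by every power of $T$. If the local ring there is noetherian, this germ is zero. By Lemma 4.2, all the $\pi^{m_j}f_j$ then vanish on one small $U\in\mathcal U$. So do the $f_j$, since they lie in $\pi\mathcal B(U)$.

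**Remark 5.9.** For the needs of its induction, [P13] also records that finite analytic boundaries pass to the neighbourhoods of $x$. This holds for our neighbourhoods too. Suppose that $U$ consists of ultrametric points and that $\|\cdot\|_U=\|\cdot\|_\Gamma$ with $\Gamma\subset U$ finite. In Lemma 4.2 we may then take $t=s$ or $t=r>0$, with $\delta=t/2$. Finite $P$-series therefore satisfy
$$\|f\|_L\le C\max_i\|a_i\|_Uw_i\le C'\max_{\gamma\in\Gamma}\|f\|_{L_\gamma(P;r,s)}.$$
Applying this to the powers of $f$ removes $C'$, and each affinoid $L_\gamma(P;r,s)$ has a finite Shilov boundary.

## 6. Excellence of the local rings

Ducros proved that the local rings of $\mathbf A^n_k$ are excellent for every complete ultrametric field $k$ [Duc, Théorème 2.13]. Like [P13], we use this only in positive characteristic. To apply it, one must identify $\overline{\mathcal O}_x$ with the local ring of the fibre above $b$. This identification is used without proof in [P13]. We derive it from a bounded lifting condition.

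**(BL)** There are a compact neighbourhood $U$ of $b$ and a constant $C$ such that every $\alpha\in\mathcal H(b)$ is the value at $b$ of some $a\in\mathcal B(U)$ with $\|a\|_U\le C|\alpha|$.

**Lemma 6.1.** *If $b$ is basic and satisfies (BL), then $\overline{\mathcal O}_x$ is the local ring of the fibre $\mathbf A^n_{\mathcal H(b)}$ at $x$.*

*Proof.* The map $\tau_x$ factors through restriction to the fibre, so by (3) this restriction has kernel $\mathfrak m_b\mathcal O_x$.

For surjectivity we prove more. Let $E$ be a compact neighbourhood of $x$ in the fibre. We claim that there are a compact neighbourhood $V$ of $x$ in $\mathbf A^n$, whose trace on the fibre lies in $E$, and a constant $C$, such that every $f\in\mathcal B(E)$ agrees on this trace with some $\tilde f\in\mathcal B(V)$ of norm at most $C\|f\|_E$.

For $n=0$ this is (BL). For $n\ge1$, choose $(P,r,s)$ adapted to $x$ with $L_y(P;r,s)$ in the interior of $E$. Proposition 4.3, over the base $\mathcal H(b)$, expands every $f$ as a $P$-series over one fixed neighbourhood of $y$ in $\mathbf A^{n-1}_{\mathcal H(b)}$. Lift the coefficients by the induction hypothesis and sum the lifted series. ∎

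**Theorem 6.2.** *Let $b$ be a basic point such that $\mathcal O_b$ has characteristic $0$. If $\mathcal H(b)$ has positive characteristic, assume (BL). Then $\mathcal O_x$ is excellent for every $x\in\mathbf A^n$ above $b$.*

*Proof.* A regular local ring is excellent as soon as its formal fibres are geometrically regular [Mat, §§33–34]. The formal fibre at a prime $\mathfrak p$ is the generic formal fibre of $\mathcal O_x/\mathfrak p$. We argue by induction on $n$.

If $\mathfrak p\not\subset\ker\tau_x$, then $n\ge1$. By Lemma 4.4 and Corollary 3.2, in suitable coordinates $\mathcal O_x/\mathfrak p$ is finite over $\mathcal O_y$, hence excellent.

Otherwise, by (3), $\mathfrak p$ is contained in the principal prime $\mathfrak m_b\mathcal O_x$. So $\mathcal O_x/\mathfrak p$ is $\mathcal O_x$ or $\overline{\mathcal O}_x$. Both rings are regular, and so are their generic formal fibres. In characteristic $0$ this suffices. In positive characteristic the ring is $\overline{\mathcal O}_x$, which is excellent by Lemma 6.1 and Ducros's theorem. ∎

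**Corollary 6.3.** *Let $\mathcal A$ be one of the standard examples, of characteristic $0$, for instance $\mathbf Z$. The local rings of every analytic space over $\mathcal A$ are excellent.*

*Proof.* If $\mathcal H(b)$ has positive characteristic, it is a trivially valued residue field of $\mathcal A$. Either it is finite, or $\mathcal A$ is a discrete valuation ring and lifts have norm at most $1$. So (BL) holds. Excellence passes to quotients. ∎

**Remark 6.4.** Condition (BL) cannot simply be deleted from Theorem 6.2, so [P13, Théorème 9.2] needs an extra hypothesis. The following example adapts F. K. Schmidt's non-excellent discrete valuation ring. It is not used elsewhere.

Choose $\sigma\in\mathbf Z_p[[t^p]]$ whose reduction $\bar\sigma$ is transcendental over $\mathbf F_p(t)$. Let $\mathcal A$ be the completion of $A_0=\mathbf Q_p(t,\sigma)\cap\mathbf Z_p[[t]]$ for the $p$-adic norm. We have $A_0=\mathbf Z_p\oplus tA_0$, and every element outside $pA_0$ is congruent modulo $p$ to a unit times a power of $t$. So a point with $|t|=1$ is determined by $|p|$. Let $b$ be the one with $|p|=0$. Then $\mathcal H(b)$ is the trivially valued field $k=\mathbf F_p(t,\bar\sigma)$.

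Consider the sets $U=\{|p|\le\varepsilon,\ |t|\ge r\}$ with $0<\varepsilon<1/p$ and $0<r<1$. As in Proposition 4.3(i), they are spectrally convex and $A_0[1/t]$ is dense in $\mathcal B(U)$. They form a fine basis at $b$. On $A_0[1/t]$ we have
$$\Bigl\|\sum c_it^i\Bigr\|_U=\sup_i\ \varepsilon^{v_p(c_i)}\max(1,r^i),$$
which is the maximum of the values at two Gauss points. Hence $\mathcal B(U)$ consists of Laurent series over $\mathbf Z_p$, the restriction maps are injective, and $\|pf\|_U=\varepsilon\|f\|_U$. If $f(b)=0$, close approximations of $f$ in $A_0[1/t]$ also vanish at $b$, so $f\in p\mathcal B(U)$. Thus $b$ is basic with uniformizer $p$, and each $U$ has a finite analytic boundary.

Let $x$ be the origin of the line above $b$. Then $S=\overline{\mathcal O}_x$ is a discrete valuation ring with completion $k[[T]]$. By Proposition 4.3, each element $\sum e_jT^j$ of $S$ satisfies $v_t(e_j)\ge-C(j+1)$ for some $C$. Write $\sigma=\sigma_j+t^{pj^2}a_j$ with $\sigma_j\in\mathbf Z_p[t^p]$ and $a_j\in A_0$. Then $F=\sum\bar a_jT^{pj}$ lies in $S$, and
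$$F=\bar\sigma v^p-u^p,\qquad\text{where }u\in k[[T]]\text{ and }v=\sum_jt^{-j^2}T^j\notin S.$$
If $S$ were excellent, $k((T))$ would be separable over $\operatorname{Frac}S$. The elements $1,\bar\sigma,F$ would then be linearly dependent over $(\operatorname{Frac}S)^p$. Since $1$ and $\bar\sigma$ are independent over $k((T))^p$, this would force $v\in\operatorname{Frac}S\cap k[[T]]=S$. So $\mathcal O_x$ is not excellent.

## 7. Coherence of the structure sheaf

As in [P13], we say that *analytic continuation holds on $B$* if every nonzero germ remains nonzero at all nearby points. This is true in the standard examples. Once the common factor of Proposition 5.4 has been removed, Oka's argument applies.

**Theorem 7.1.** *Let $\mathcal A$ be a base ring such that analytic continuation holds on $B$. Then the structure sheaf of $\mathbf A^n$ is coherent for every $n$.*

*Proof.* We show by induction on $n$ that the sheaf of relations among functions $f_1,\dots,f_m$ is finitely generated near any point $x$.

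Write $f_j=\lambda g_j$ as in Proposition 5.4. If $\lambda=0$, there is nothing to prove. Otherwise $\lambda$ has nonzero germ at every point near $b$, hence at every point near $x$. The local rings are domains, so the $f_j$ and the $g_j$ have the same relations near $x$. We may assume that $\tau_x(g_1)\ne0$.

Let $(\mathbf e_j)$ be the standard basis of $\mathcal O^m$. Wherever $g_1$ is a unit, the *trivial relations* $g_1\mathbf e_j-g_j\mathbf e_1$ generate all relations. This settles the case $g_1(x)\ne0$, and in particular the case $n=0$.

Otherwise, choose coordinates by Lemma 4.4, prepare $g_1$, and divide the other $g_j$ by it. These operations change the relation sheaf by an automorphism of $\mathcal O^m$ near $x$. We may thus assume that the $g_j$ are polynomials in $T$ over a neighbourhood of $y$, with $g_1$ monic of degree $d$ and the others of degree $<d$.

The relations whose entries are polynomials of degree $<d$ form the kernel of a map $\mathcal O_Y^{md}\to\mathcal O_Y^{2d}$. By induction this kernel is finitely generated near $y$. It remains to show that these polynomial relations and the trivial ones generate all relations at each zero $z$ of $g_1$ near $x$.

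Let $c$ be the image of $z$ in $Y$. By Corollary 3.2, $g_1=u\Omega$ at $z$, with $u$ a unit and $\Omega$ monic of some degree $d'$. The same corollary shows that if a polynomial over $\mathcal O_c$ is divisible by $\Omega$ in $\mathcal O_z$, then the quotient is a polynomial. In particular $u$ is a polynomial of degree $d-d'$.

Let $(a_1,\dots,a_m)$ be a relation at $z$. Dividing by $g_1$ and subtracting multiples of the trivial relations, we may assume that $a_2,\dots,a_m$ are polynomials of degree $<d'$. Then
$$(ua_1)\,\Omega=-\sum_{j\ge2}a_jg_j$$
is a polynomial of degree $<d+d'$, so $ua_1$ is a polynomial of degree $<d$. The same is true of $ua_2,\dots,ua_m$. Since $u$ is a unit at $z$, the proof is complete. ∎

The quotient of a coherent sheaf of rings by an ideal of finite type is coherent. This gives the general case.

**Corollary 7.2.** *Under the same hypotheses, the structure sheaf of every analytic space over $\mathcal A$ is coherent.*
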